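\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\eee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tost}{\overset{st}{\longrightarrow}}
\newcommand{\toP}{\overset{P}{\longrightarrow}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

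\title[Branching random walks in the complex plane]{Functional limit theorems for branching random walks in the whole complex plane, Fisher zeros, and applications to random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z_n(\beta)$ be the partition function of a supercritical branching random walk at complex inverse temperature $\beta$. Biggins showed that $Z_n(\beta)/\E Z_n(\beta)$ converges to a random analytic function $W_\infty$ on an explicit open set $\sE$. We describe $Z_n$ on the rest of the plane. For non-lattice walks with exponential moments we prove a functional limit theorem in every phase, on every phase boundary and at every triple point. Five Gaussian analytic functions occur as limits, and up to scaling they do not depend on the offspring law. In the glassy phase the limit continues the Dirichlet series of the extremal process beyond its half-plane of convergence.

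We prove that $\partial\sE$ is almost surely a natural boundary of $W_\infty$. Along the arcs of $\partial\sE$ at which square integrability is lost, the zeros of $W_\infty$ converge to the determinantal process of Peres and Vir\'ag. We also find the almost sure limit of $\frac1n\log|Z_n(\beta)|$ and the global distribution of the zeros of $Z_n$. As an application we obtain circular laws for the zeros of the profile polynomials of binary search trees and random recursive trees.
\end{abstract}

\maketitle

\section{Introduction}

Much of the limit theory of random search trees rests on one generating function. Writing the depths of the nodes as exponents gives the profile polynomial of the tree. After an embedding into continuous time this becomes the partition function
$$
Z_n(\beta)=\sum_{z\in\pi_n}\eee^{\beta z},\qquad\beta\in\C,
$$
of a branching random walk (BRW) with particle positions $\pi_n$. Biggins~\cite{Big92} proved that the martingale $W_n=Z_n/\E Z_n$ converges to a random analytic function $W_\infty$ on an explicit open set $\sE$ containing the origin. Gr\"ubel and Kabluchko~\cite{GK} showed that $W_\infty-W_n$, viewed in a window of size $n^{-1/2}$ around $\beta=0$, is asymptotically a Gaussian analytic function. From this they derived Neininger's refinement~\cite{Nei} of the \textsc{Quicksort} limit theorem.

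Their theorem concerns one point of the plane, and it suggests three questions. What does the analytic function $Z_n$ look like outside $\sE$? What happens to $W_\infty$ at the boundary of $\sE$? And where are the zeros of $Z_n$, the \emph{Fisher zeros}, which in the Lee--Yang theory account for the phase transitions of the model?

For independent Gaussian energies, that is, for the random energy model (REM), Derrida~\cite{Der} predicted the phase diagram and the distribution of zeros. Kabluchko and Klimovsky~\cite{KK1} proved these predictions together with functional limit theorems, and then treated the REM with finitely many levels~\cite{KK2}. There are three phases, dominated by the expectation ($\sE$), by fluctuations ($\sF$) and by extreme values (the glassy phase $\sG$). For branching models the following is known.
\begin{enumerate}
\item[(a)] Derrida, Evans and Speer~\cite{DES} found the limit of $\frac1n\log|Z_n|$ on a regular tree when the modulus and the argument of each weight are independent. This excludes the weights $\eee^{\beta z}$. Medina-Espinosa and Moreno Flores~\cite{MM} removed the hypothesis from most of the phase diagram.
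\item[(b)] Limit laws at a fixed $\beta$ are known for branching Brownian motion \cite{MRV,HK1,HK2}. There are related results for cascades~\cite{BJM} and for Gaussian multiplicative chaos~\cite{LRV,Lac}.
\item[(c)] For a general BRW, Kolesko and Meiners~\cite{KM} studied convergence of $W_n(\beta)$ on $\partial\sE$. Iksanov, Kolesko and Meiners~\cite{IKM} found the fluctuations of $W_\infty(\beta)-W_n(\beta)$ at fixed points where the martingale converges.
\end{enumerate}
A limit law at one value of $\beta$ does not determine the zeros nearby. For that one needs convergence of analytic functions.

Our main results, Theorems~\ref{thm:strip} and~\ref{thm:critical}, provide such convergence for a general non-lattice BRW throughout the complement of $\sE$. In the following summary $B$ is a complex Brownian motion, and random constant factors are omitted.
\begin{center}
\renewcommand{\arraystretch}{1.25}
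\begin{tabular}{lll}
position of $\beta$ & window & local limit\\ \hline
$\sF$ & $n^{-1/2}$ & $\int_\R \eee^{ut}\eee^{-t^2/4}\,\dd B(t)$\\
between $\sE$ and $\sF$ & $n^{-1}$ & $\int_0^1\eee^{ut}\,\dd B(t)$\\
the same, for $W_\infty$ & $\eps\downarrow0$ & $\int_0^\infty\eee^{ut}\,\dd B(t)$\\
between $\sF$ and $\sG$ & $n^{-1/2}$ & $\int_0^\infty\eee^{-ut}t^{1/2}\eee^{-t^2/4}\,\dd B(t)$\\
triple point & $n^{-1}$ & $\int_0^1\eee^{ut}t^{-1/4}\,\dd B(t)$\\
$\sG$ & $1$ & continued Dirichlet series\\
between $\sE$ and $\sG$ & $n^{-1}\log n$ & the constant $W_\infty(\beta)$\\
real critical point & $n^{-1/2}$ & $\int_0^\infty\eee^{-ut}t\,\eee^{-t^2/2}\,\dd t$
\end{tabular}
\end{center}
The second and third lines have no counterpart in the REM. There the zeros along the boundary of $\sE$ locally form an arithmetic progression~\cite{KK1}. In a BRW all generations contribute equally at the boundary between $\sE$ and $\sF$. As a result the zeros of $Z_n$ behave like those of a Kac polynomial near the unit circle, and the zeros of $W_\infty$ become determinantal.

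We also prove that $W_\infty$ cannot be continued across any point of $\partial\sE$, so that the domain found by Biggins is exact (Theorem~\ref{thm:natural}). Theorem~\ref{thm:global} gives the free energy and the global law of the zeros, and Theorem~\ref{thm:trees} transfers both to random trees. Two matters are left open. Between $\sE$ and $\sG$ we obtain a zero-free disc but do not locate the zeros beyond it. Also, Theorem~\ref{thm:critical} excludes lattice walks; the other theorems allow them.

The proofs decompose $Z_n$ into martingale increments whose conditional covariances are again partition functions, at roughly twice the parameter. Decompositions of this kind are used in~\cite{GK,IKM,Lac}, and fractional moments in~\cite{DES}. At the critical temperature and in the glassy phase we rely on theorems of A\"id\'ekon and Shi, Madaule and Pain for real $\beta$, and carry them into the complex plane by normal family arguments. The lower bounds come from the Kolmogorov--Rogozin inequality.

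Section~\ref{sec:BRW} introduces the model and its phases. The functional limit theorems are stated in Section~\ref{sec:FLT}, and the global results and their applications in Section~\ref{sec:global}. Sections~\ref{sec:estimates} to~\ref{sec:prooftrees} contain the proofs.

\section{Branching random walk}\label{sec:BRW}

\subsection{Description of the model}
Let $\zeta$ be a finite point process on $\R$. Generation $0$ consists of one particle at the origin. Each particle is succeeded by its children, whose displacements from it form an independent copy of $\zeta$. We write $\pi_n$ for the positions in generation $n$, counted with multiplicity, and $\cF_n$ for the $\sigma$-algebra generated by the first $n$ generations. A continuous-time BRW observed at integer times is of this form. Throughout, $\beta=\theta+i\gamma$ with $\theta,\gamma\in\R$.

\subsection{Standing assumptions and the Biggins martingale}\ 

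\smallskip\noindent
\textsc{Assumption A:} The process $\zeta$ is a.s.\ non-empty, has at least two points with positive probability, and is not deterministic.

\smallskip\noindent
\textsc{Assumption B:} $\E Z_1(\theta)^3<\infty$ for all $\theta\in\R$.

\smallskip
Put
$$
m(\beta)=\E Z_1(\beta),\qquad \sigma^2(\beta)=\E|Z_1(\beta)-m(\beta)|^2,\qquad W_n(\beta)=\frac{Z_n(\beta)}{m(\beta)^n}.
$$
The function $m$ is entire. Since $\zeta$ is not deterministic, the identity theorem shows that $\sigma$ vanishes at most on a discrete set. The walk is \emph{non-lattice} if $|m(\beta)|<m(\theta)$ whenever $\gamma\ne0$.

For real $\theta$ let $\varphi(\theta)=\log m(\theta)$ and $h(\theta)=\varphi(\theta)-\theta\varphi'(\theta)$. The set $\{h>0\}$ is an interval $(\theta_-,\theta_+)$ containing $0$, possibly unbounded. The derivative of $q\mapsto\varphi(q\theta)/q$ is $-h(q\theta)/q^2$, so
\begin{equation}\label{eq:g}
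g(\theta):=\min_{0<q\le2}\frac{\varphi(q\theta)}q=
\begin{cases}
\frac12\varphi(2\theta),&\theta_-\le2\theta\le\theta_+,\\
\theta\varphi'(\theta_+),&2\theta>\theta_+,\\
\theta\varphi'(\theta_-),&2\theta<\theta_-.
\end{cases}
\end{equation}
The function $g$ is convex and continuously differentiable. The phases are the open sets
\begin{align*}
\sE&=\{\theta_-<\theta<\theta_+,\ \log|m(\beta)|>g(\theta)\},\\
\sF&=\{\theta_-<2\theta<\theta_+,\ |m(\beta)|^2<m(2\theta)\},\\
\sG_+&=\{\theta>\theta_+\}\cup\{2\theta>\theta_+,\ \log|m(\beta)|<g(\theta)\},
\end{align*}
and $\sG=\sG_+\cup\sG_-$, with $\sG_-$ defined symmetrically. Equivalently, $\beta\in\sE$ if and only if $m(q\theta)<|m(\beta)|^q$ for some $q\in(1,2]$.

Biggins~\cite{Big77,Big92} proved that on $\sE$ the martingale $W_n$ converges a.s.\ locally uniformly, and pointwise in $L^1$, to an analytic function $W_\infty$. Moreover $(\theta_-,\theta_+)\subset\sE$, and $W_\infty(\theta)>0$ a.s.\ for each $\theta$ in this interval.

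\subsection{The critical temperature}\label{subsec:boundary}
Suppose that $\theta_+<\infty$. Replacing each displacement $z$ by $\theta_+z-\varphi(\theta_+)$ rescales $\beta$ and multiplies $Z_n$ by a function without zeros. After this change
\begin{equation}\label{eq:boundary}
\theta_+=1,\qquad\varphi(1)=\varphi'(1)=0,
\end{equation}
and $\sG_+=\{\theta>1\}\cup\{\theta>\frac12,\ |m(\beta)|<1\}$. Let $\rho$ be the law of $-\sqrt{\varphi''(1)}\,X$, where $X$ has density $x\eee^{-x^2/2}$ on $(0,\infty)$. For a non-lattice walk satisfying~\eqref{eq:boundary} we use three known results.
\begin{enumerate}
\item[(K1)] There is a random variable $\cD>0$, a constant multiple of the limit of the derivative martingale, such that for every real $u$,
$$\sqrt n\,Z_n(1+u/\sqrt n)\toP\cD\int\eee^{ut}\rho(\dd t).$$
See~\cite{AS} for $u=0$, and \cite{Mad16} and \cite[Thm.~1.1]{Pain} in general.
\item[(K2)] For $\theta>1$ there is $C$ such that $\P[n^{3\theta/2}Z_n(\theta)\ge\eee^{\theta x}]\le C(1+x)\eee^{-x}$ for all $n>1$ and $x\ge1$; see \cite[Prop.~2.1]{Mad17}.
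\item[(K3)] The point process $\{z+\frac32\log n: z\in\pi_n\}$ converges in distribution, in the vague topology, to a randomly shifted decorated Poisson process $\cE$; see \cite[Thm.~1.1]{Mad17}.
\end{enumerate}

\subsubsection*{Notation}
Spaces of analytic functions carry the topology of locally uniform convergence. We write $X_n\tost X$ (stable convergence) if $(X_n,U)$ converges in distribution to $(X,U)$ for every random variable $U$ determined by the BRW. The value of a constant $C$ may differ between occurrences.

\section{Functional limit theorems}\label{sec:FLT}

\subsection{Gaussian analytic functions}
For a measure $\nu$ on $\R$ let $\xi_\nu$ be the Laplace transform of a complex white noise with control measure $\nu$. This is the centered Gaussian analytic function with
$$
\E[\xi_\nu(u)\overline{\xi_\nu(v)}]=\int\eee^{(u+\bar v)t}\,\nu(\dd t),\qquad\E[\xi_\nu(u)\xi_\nu(v)]=0.
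$$
It is always taken independent of the BRW. Let $\lambda_1$ and $\lambda_\infty$ be Lebesgue measure on $[0,1]$ and on $[0,\infty)$, and let $\mu(\dd t)=t^{-1/2}\dd t$ on $(0,1)$.

If $\nu$ is the normal law $\mathcal N_{0,\tau^2}$, then $\eee^{-\tau^2u^2/2}\xi_\nu(u)$ has covariance $\eee^{\tau^2u\bar v}$. This is the plane Gaussian analytic function~\cite{ST}, whose real version appears in~\cite{GK}. The function $\xi_{\lambda_1}$ is the scaling limit of Kac polynomials at the unit circle~\cite{LMS}.

The function $\xi_{\lambda_\infty}$ is defined on $\mathbb H=\{\Re u<0\}$ and has covariance $-1/(u+\bar v)$. It therefore has the law of $\frac{\sqrt2}{1-u}\sum_{k\ge0} a_k(\frac{1+u}{1-u})^k$, with i.i.d.\ standard complex normal $a_k$. By the theorem of Peres and Vir\'ag~\cite{PV}, its zeros form the determinantal process on $\mathbb H$ with the Bergman kernel $\pi^{-1}(u+\bar v)^{-2}$.

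\subsection{Statement of the theorems}
Whenever $m(\beta)\ne0$ we put
$$
\kappa=\kappa(\beta)=\varphi'(2\theta)-\frac{m'(\beta)}{m(\beta)}\quad\text{if }2\theta\le\theta_+,\qquad
\kappa=\varphi'(\theta_+)-\frac{m'(\beta)}{m(\beta)}\quad\text{if }2\theta>\theta_+.
$$
The first theorem covers the strip $\theta_-<2\theta<\theta_+$. Its hypothesis $|m(2\beta)|<m(2\theta)$ is automatic outside $\sE$ if the walk is non-lattice.

\begin{theorem}\label{thm:strip}
Let $\theta_-<2\theta<\theta_+$, $|m(2\beta)|<m(2\theta)$ and $\sigma=\sigma(\beta)>0$.
\begin{enumerate}
\item[(a)] If $|m(\beta)|^2<m(2\theta)$, then, with $\nu=\mathcal N_{0,\varphi''(2\theta)}$, as functions of $u\in\C$,
$$
\frac{Z_n(\beta+u/\sqrt n)}{m(2\theta)^{n/2}\,\eee^{u\sqrt n\varphi'(2\theta)}}\tost\sigma\sqrt{\frac{W_\infty(2\theta)}{m(2\theta)-|m(\beta)|^2}}\;\xi_\nu(u).
$$
\item[(b)] If $|m(\beta)|^2=m(2\theta)$, then, as functions of $u\in\C$,
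$$
\frac1{\sqrt n}\,W_n\Big(\beta+\frac un\Big)\tost\sigma\sqrt{\frac{W_\infty(2\theta)}{m(2\theta)}}\;\xi_{\lambda_1}(\kappa u).
$$
\item[(c)] If $|m(\beta)|^2=m(2\theta)$ and $\kappa\ne0$, then, as $\eps\downarrow0$ and as functions of $u\in\mathbb H$,
$$
\sqrt\eps\;W_\infty\Big(\beta+\frac{\eps u}\kappa\Big)\tost\sigma\sqrt{\frac{W_\infty(2\theta)}{m(2\theta)}}\;\xi_{\lambda_\infty}(u).
$$
\end{enumerate}
\end{theorem}
In (c) the left-hand side is defined on any given compact subset of $\mathbb H$ once $\eps$ is small. The second theorem covers the half-plane $2\theta\ge\theta_+$. The half-plane $2\theta\le\theta_-$ is reduced to it by reflecting the walk.

\begin{theorem}\label{thm:critical}
Let the walk be non-lattice and normalized as in~\eqref{eq:boundary}. In {\rm(b)}, {\rm(c)} and {\rm(e)} assume $\sigma=\sigma(\beta)>0$.
\begin{enumerate}
\item[(a)] Locally uniformly in $u\in\C$, we have $\sqrt n\,Z_n(1+u/\sqrt n)\toP\cD\int\eee^{ut}\rho(\dd t)$.
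\item[(b)] If $\theta=\frac12$ and $|m(\beta)|<1$, then, as functions of $u\in\C$,
$$n^{1/4}Z_n\Big(\beta+\frac u{\sqrt n}\Big)\tost\sigma\sqrt{\frac{\cD}{1-|m(\beta)|^2}}\;\xi_\rho(u).$$
\item[(c)] If $\theta=\frac12$ and $|m(\beta)|=1$, then, as functions of $u\in\C$,
$$n^{-1/4}\,W_n\Big(\beta+\frac un\Big)\tost\sigma\sqrt{\cD}\;\xi_\mu(\kappa u).$$
\item[(d)] On each connected component of $\sG_+$, the function $\beta\mapsto n^{3\beta/2}Z_n(\beta)$ converges weakly to a random analytic function. On the component containing $\{\theta>1\}$, the limit is the analytic continuation of $\sum_{x\in\cE}\eee^{\beta x}$.
\item[(e)] If $\frac12<\theta<1$ and $|m(\beta)|=1$, then $W_n(\beta)$ has an a.s.\ non-zero limit $W_\infty(\beta)$. For every $c>0$ with $2c|\kappa|<\theta$,
$$\sup_{|\beta'-\beta|\le c\,n^{-1}\log n}|W_n(\beta')-W_\infty(\beta)|\toP0.$$
\end{enumerate}
\end{theorem}
Convergence at the single point $\beta$ in (e) is due to Kolesko and Meiners~\cite{KM}. For a non-lattice walk the two theorems together apply to every $\beta\notin\sE$ with $\sigma(\beta)>0$.

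\subsection{Local structure of the zeros}
By Hurwitz's theorem, the zero set depends continuously on an analytic function that does not vanish identically; see~\cite{Shi}. This gives the following.

\begin{corollary}\label{cor:zeros}
In Theorem~\ref{thm:strip} and Theorem~\ref{thm:critical}\,{\rm(a)--(c)}, the zeros of the left-hand side converge in distribution to the zeros of the right-hand side. The same holds in Theorem~\ref{thm:critical}\,{\rm(d)} on the component containing $\{\theta>1\}$. In particular, in the situation of Theorem~\ref{thm:strip}\,{\rm(c)} the point process
$$\{u\in\mathbb H: W_\infty(\beta+\eps u/\kappa)=0\}$$
converges to the determinantal process with kernel $\pi^{-1}(u+\bar v)^{-2}$.
\end{corollary}
The random factors $W_\infty(2\theta)$ and $\cD$ have no effect on the zeros. At the real critical point the limiting zeros are even deterministic.

\section{Global results and applications to random trees}\label{sec:global}

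\subsection{Free energy and distribution of zeros}
Define the continuous function
$$
\Psi(\beta)=\log|m(\beta)|\quad\text{for }\beta\in\sE,\qquad\Psi(\beta)=g(\theta)\quad\text{for }\beta\notin\sE.
$$

\begin{theorem}\label{thm:global}
If $\sigma(\beta)>0$, then $\frac1n\log|Z_n(\beta)|\to\Psi(\beta)$ a.s. Moreover, a.s.,
$$
\frac1n\sum_{\beta:\,Z_n(\beta)=0}\delta_\beta\longrightarrow\frac1{2\pi}\Delta\Psi\qquad\text{vaguely on }\C,
$$
where zeros are counted with multiplicity and $\Delta$ is the distributional Laplacian.
\end{theorem}
The limit measure has density $\varphi''(2\theta)/\pi$ on $\sF$. The rest of its mass lies on $\partial\sE$.

\begin{remark}
The proof of the first assertion uses only the moduli of the weights, their mean $m(\beta)$, and the condition $\sigma(\beta)>0$. It is unchanged if the weights in a cluster are multiplied by phases having an arbitrary joint law with $\zeta$, and $m(\beta)$ and $\sigma(\beta)$ are redefined accordingly. Under Assumption~B this removes the independence hypothesis of~\cite{DES} from the whole phase diagram.
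\end{remark}

\subsection{The natural boundary}
\begin{theorem}\label{thm:natural}
With probability one, for every $b\in\sE$ the radius of convergence of the Taylor series of $W_\infty$ at $b$ equals the distance from $b$ to $\C\setminus\sE$.
\end{theorem}
Along the arcs between $\sE$ and $\sF$ this is explained by the accumulation of zeros in Corollary~\ref{cor:zeros}. The theorem also covers the arcs between $\sE$ and $\sG$, where the martingale still converges.

\subsection{Applications to random trees}
Start with one particle at $0$. In each step choose a particle uniformly at random, say at $z$, and replace it by two particles. Place them at $z+1,z+1$ in the \emph{binary search tree} (BST) and at $z,z+1$ in the \emph{random recursive tree} (RRT). The positions are then the depths of the external nodes of the BST, or of the nodes of the RRT. When there are $n$ particles, the \emph{profile polynomial} is $P_n(x)=\sum_z x^z$.

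Let $c_-=0.373\ldots$ and $c_+=4.311\ldots$ be the solutions of $c\log(2\eee/c)=1$. For the BST put
$$
\psi(r)=\begin{cases}c_-\log r,&r^2\le c_-/2,\\ r^2-\frac12,&c_-/2\le r^2\le c_+/2,\\ c_+\log r,&r^2\ge c_+/2,\end{cases}
\qquad \ell(x)=2\Re x-1,
$$
and $\Lambda=\{c_-/2<|x|<c_+/2,\ \ell(x)>\psi(|x|)\}$. For the RRT put $\psi(r)=r^2/2$ for $r\le\sqrt\eee$ and $\psi(r)=\eee\log r$ for $r\ge\sqrt\eee$, as well as $\ell(x)=\Re x$ and $\Lambda=\{|x|<\eee,\ \ell(x)>\psi(|x|)\}$. In both cases let $\Phi=\ell$ on $\Lambda$ and $\Phi(x)=\psi(|x|)$ elsewhere.

\begin{theorem}\label{thm:trees}
In both models, $\log|P_n(x)|/\log n\toP\Phi(x)$ for every $x\ne0$, and in the vague topology
$$
\frac1{\log n}\sum_{x:\,P_n(x)=0}\delta_x\toP\frac1{2\pi}\Delta\Phi .
$$
For the BST the limit consists of an atom of mass $c_-$ at $0$, a part on $\partial\Lambda$, and the constant density $2/\pi$ on
$$\{c_-/2<|x|^2<c_+/2,\ |x-1|^2>1/2\}.$$
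For the RRT it consists of a part on $\partial\Lambda$ and the constant density $1/\pi$ on $\{|x|^2<\eee,\ |x-1|>1\}$.
\end{theorem}

\subsection{A conjecture: Zeros between $\sE$ and $\sG$}
We expect that the constant in Theorem~\ref{thm:critical}\,(e) is sharp. If $\kappa\neq0$, the zeros nearest to $\beta$ should lie at distance $\frac{\theta+o(1)}{2|\kappa|}\frac{\log n}n$ and locally form an arithmetic progression with spacing $2\pi/(n|\kappa|)$. We do not prove this.

\section{Moment and concentration estimates}\label{sec:estimates}

For $z\in\pi_k$ let $Y_z$ be the copy of $Z_1-m$ formed by the children of $z$. Put
$$
\Delta_k(\beta)=Z_{k+1}(\beta)-m(\beta)Z_k(\beta)=\sum_{z\in\pi_k}\eee^{\beta z}Y_z(\beta).
$$
Given $\cF_k$, the $Y_z$ are i.i.d.\ and centered. Iterating the definition gives
\begin{equation}\label{eq:decomp}
Z_n(\beta)=m(\beta)^n+\sum_{k=0}^{n-1}m(\beta)^{n-1-k}\Delta_k(\beta).
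\end{equation}

\begin{lemma}\label{lem:moments}
The following bounds hold locally uniformly in $\beta$. For $0<q\le2$,
\begin{gather}
\E|\Delta_k(\beta)|^q\le\sigma(\beta)^q\,\E Z_k(2\theta)^{q/2}\le\sigma(\beta)^q\,m(q\theta)^k,\label{eq:M1}\\
\E|Z_n(\beta)|^q\le C(n+1)^2\max\{|m(\beta)|^q,m(q\theta)\}^n.\label{eq:M2}
\end{gather}
For a non-lattice walk satisfying~\eqref{eq:boundary}, for $\beta\in\sG_+$, and for $0<q\le1$ with $q\theta<1$,
\begin{equation}\label{eq:M3}
\E|Z_n(\beta)|^q\le C(n+1)^{-3q\theta/2}.
\end{equation}
\end{lemma}
\begin{proof}
We have $\E[|\Delta_k(\beta)|^2\,|\,\cF_k]=\sigma^2(\beta)Z_k(2\theta)$ and $Z_k(2\theta)^{q/2}\le Z_k(q\theta)$. Jensen's inequality gives~\eqref{eq:M1}, and~\eqref{eq:M2} follows from~\eqref{eq:decomp}.

For $\theta>1$, bound~\eqref{eq:M3} follows from (K2) and $|Z_n(\beta)|\le Z_n(\theta)$. It is locally uniform because $\theta\mapsto n^{3\theta/2}Z_n(\theta)$ is convex. Now let $\theta>\frac12$ and $|m(\beta)|<1$. The case just proved, applied at $2\theta$ with exponent $q/2$, and~\eqref{eq:M1} give
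\begin{equation}\label{eq:M4}
\E|\Delta_k(\beta)|^q\le C(k+1)^{-3q\theta/2}.
\end{equation}
Insert this into~\eqref{eq:decomp}, use subadditivity of $x\mapsto x^q$, and sum against the geometric weights $|m(\beta)|^{q(n-1-k)}$.
\end{proof}
Note that~\eqref{eq:M4} holds, locally uniformly, for all $\theta>\frac12$ and $0<q<1/\theta$, whatever the value of $m(\beta)$.

For a real random variable let $Q(X,t)=\sup_x\P[x\le X\le x+t]$. The Kolmogorov--Rogozin inequality~\cite{Rog} states that $Q(\sum X_i,t)\le C(\sum(1-Q(X_i,t)))^{-1/2}$ for independent $X_i$, with an absolute constant $C$. We need a complex version.

\begin{lemma}\label{lem:KR}
Let $S$ be a finite sum of independent complex random variables, at least $N$ of which satisfy $\sup_w\P[|X-w|\le t]\le1-p$. Then $\P[|S|\le Rt]\le CR/\sqrt{pN}$ for all $R\ge1$.
\end{lemma}
\begin{proof}
A square of side $t$ lies in a disc of radius $t$. Hence each of the $N$ variables has a real or an imaginary part with $Q(\cdot,t)\le1-p/2$. The same part works for at least $N/2$ of them. Apply the real inequality to that part of $S$, and cover $[-Rt,Rt]$ by at most $3R$ intervals of length $t$.
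\end{proof}

The next lemma is a weak form of the classical large deviation count of particles.

\begin{lemma}\label{lem:count}
For $\theta\in\R$ and $\eps>0$ there are $a\in\R$ and $b>0$ with $a+b/2>g(\theta)-\eps$ such that, a.s.\ for all large $n$, at least $\eee^{bn}$ particles $z\in\pi_n$ satisfy $\theta z\ge an$.
\end{lemma}
\begin{proof}
Fix $t\in(\theta_-,\theta_+)$ and $\delta>0$. The particles with $\pm(z-n\varphi'(t))>\delta n$ contribute to $Z_n(t)$ at most $\eee^{-sn\delta\mp sn\varphi'(t)}Z_n(t\pm s)$ for any $s>0$. For small $s$ this is a.s.\ $o(m(t)^n)$, because $W_n(t\pm s)$ converges. Since $W_\infty(t)>0$, the interval $|z-n\varphi'(t)|\le\delta n$ contains at least $\eee^{n(h(t)-|t|\delta-o(1))}$ particles. Each of them has $\theta z\ge n(\theta\varphi'(t)-|\theta|\delta)$. Finally, $\theta\varphi'(t)+h(t)/2$ equals $g(\theta)$ at $t=2\theta$ if $2\theta\in(\theta_-,\theta_+)$. Otherwise it tends to $g(\theta)$ as $t$ tends to the appropriate endpoint.
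\end{proof}

\begin{lemma}\label{lem:small}
Given $\cF_n$, let $X_z$, $z\in\pi_n$, be i.i.d.\ with a non-degenerate law on $\C$ that does not depend on $n$. For every $\eps>0$ there is $c>0$ such that, a.s.\ for all large $n$,
$$
\P\Big[\Big|\sum_{z\in\pi_n}\eee^{\beta z}X_z\Big|\le\eee^{n(g(\theta)-\eps)}\,\Big|\,\cF_n\Big]\le\eee^{-cn}.
$$
In particular, if $\sigma(\beta)>0$ and $W_n(\beta)\to W_\infty(\beta)$ in $L^1$, then $W_\infty(\beta)\ne0$ a.s.
\end{lemma}
\begin{proof}
Take $a,b$ from Lemma~\ref{lem:count} with $\eps/2$ in place of $\eps$. Choose $t_0,p>0$ with $\sup_w\P[|X_z-w|\le t_0]\le1-p$, and let $c'=\min(b,\eps)/2$. Lemma~\ref{lem:KR} with $N=\eee^{bn}$, $t=t_0\eee^{an}$ and $R=\eee^{(b/2-c')n}$ bounds the probability by $C\eee^{-c'n}$ for large $n$.

For the last assertion use the branching identity
\begin{equation}\label{eq:branch}
m(\beta)^nW_\infty(\beta)=\sum_{z\in\pi_n}\eee^{\beta z}W_\infty^{(z)}(\beta),
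\end{equation}
in which the $W_\infty^{(z)}$ are independent copies of $W_\infty$. They are non-degenerate because $\E[W_\infty(\beta)|\cF_1]=W_1(\beta)$ is.
\end{proof}

\section{Proof of the functional limit theorems}\label{sec:proofFLT}

\subsection{A martingale central limit theorem}
All five Gaussian limits come from one proposition. Let $U$ be an open disc, let $\delta_n\to0$ in $\C$, and write $\beta_u=\beta+\delta_nu$. Given deterministic analytic functions $c_k=c_{n,k}$ on $U$, put
$$
M_n(u)=\sum_{k\ge0}c_k(u)\Delta_k(\beta_u),\qquad
V_n(u,v)=\sum_{k\ge0}c_k(u)\overline{c_k(v)}\,Z_k(\beta_u+\overline{\beta_v}).
$$
We assume that the series defining $M_n$ converges locally uniformly a.s.

\begin{proposition}\label{prop:CLT}
Let $\xi$ be a centered Gaussian analytic function on $U$, independent of the BRW, with $\E[\xi(u)\overline{\xi(v)}]=\Gamma(u,v)$ and $\E[\xi(u)\xi(v)]=0$. Suppose that $\sup_{u\in U}V_n(u,u)$ is tight, and that for some random variable $\cV\ge0$ and all $u,v\in U$:
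\begin{enumerate}
\item[(i)] $V_n(u,v)\toP\cV\,\Gamma(u,v)$;
\item[(ii)] $\sum_k|c_k(u)c_k(v)Z_k(\beta_u+\beta_v)|\toP0$;
\item[(iii)] $\sum_k|c_k(u)|^3Z_k(3\Re\beta_u)\toP0$.
\end{enumerate}
Then $M_n\tost\sigma(\beta)\sqrt{\cV}\,\xi$.
\end{proposition}
\begin{proof}
Enumerate the particles generation by generation and reveal their clusters one at a time. This defines a filtration that does not depend on $n$. With respect to it, $M_n(u)$ is the sum of the martingale differences $c_k(u)\eee^{\beta_uz}Y_z(\beta_u)$, where $k\ge0$ and $z\in\pi_k$.

\smallskip\noindent
\textit{Step 1: Finite-dimensional distributions.} Consider $\Re\sum_j a_jM_n(u_j)$ for finitely many $a_j\in\C$ and $u_j\in U$. Let $Y=Z_1-m$. By Assumption~B, the mixed second moments of $Y$ are continuous and its third absolute moments are locally bounded. Using $(\Re w)^2=\frac12|w|^2+\frac12\Re w^2$, we see that the conditional variances of the increments add up to
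$$
\tfrac12\sum_{i,j}a_i\bar a_j\,\E\big[Y(\beta_{u_i})\overline{Y(\beta_{u_j})}\big]\,V_n(u_i,u_j)
$$
plus a term that tends to $0$ by (ii). By (i), the total converges in probability to $\frac12\sigma^2(\beta)\cV\sum_{i,j}a_i\bar a_j\Gamma(u_i,u_j)$. By (iii), the sum of the conditional third absolute moments tends to $0$. Row $n$ may be cut off at a deterministic index so large that the remainder is negligible in probability. The martingale central limit theorem \cite[Thm.~3.2 and Cor.~3.1]{HH} now gives stable convergence to the normal mixture with the above variance.

\smallskip\noindent
\textit{Step 2: Tightness.} Regard the martingale as taking values in $L^2(U)$. Its predictable quadratic variation is $\Sigma_n=\int_U\sigma^2(\beta_u)V_n(u,u)\,\dd^2u$, which is tight. Stopping before this variation exceeds $L$ gives
$$\P[\|M_n\|_{L^2(U)}>K]\le L/K^2+\P[\Sigma_n>L].$$
Analytic functions that are bounded in $L^2(U)$ form a normal family, so $M_n$ is tight.
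\end{proof}

\subsection{Proof of Theorem~\ref{thm:strip}}
It suffices to work on a disc $U$ whose closure lies in $\C$, or in $\mathbb H$ for part (c). In (c) we let $\eps\downarrow0$ along an arbitrary sequence. By~\eqref{eq:decomp}, the left-hand sides are equal to $M_n$ plus a deterministic term tending to $0$ uniformly on $U$, for the following choices:
\begin{align*}
\text{(a)}\quad&\delta_n=n^{-1/2},&c_k(u)&=m(2\theta)^{-n/2}\eee^{-u\sqrt n\varphi'(2\theta)}m(\beta_u)^{n-1-k}&&(k<n);\\
\text{(b)}\quad&\delta_n=n^{-1},&c_k(u)&=n^{-1/2}m(\beta_u)^{-k-1}&&(k<n);\\
\text{(c)}\quad&\delta_n=\eps/\kappa,&c_k(u)&=\eps^{1/2}m(\beta_u)^{-k-1}&&(k\ge0).
\end{align*}
All other $c_k$ vanish. That $\beta_u\in\sE$ in case (c) is checked in Step~1.

\smallskip\noindent
\textit{Step 1: Convergence of covariances.} Put $w=\beta_u+\overline{\beta_v}$ and $s=m(\beta_u)\overline{m(\beta_v)}/m(w)$. Then $w\to2\theta$. By the theorem of Biggins, a.s.\ the variables $W_k(w)$ are uniformly bounded for large $n$, and they tend to $W_\infty(2\theta)$ as $k,n\to\infty$. All limits in this step are a.s.\ and uniform in $u,v\in U$.

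In case (a), $s\to|m(\beta)|^2/m(2\theta)<1$. Taylor expansion of $\log m$ at $2\theta$ gives
$$
V_n(u,v)=\frac{m(w)^{n-1}}{m(2\theta)^n\eee^{(u+\bar v)\sqrt n\varphi'(2\theta)}}\sum_{k<n}s^{n-1-k}W_k(w)
\longrightarrow\frac{\eee^{\varphi''(2\theta)(u+\bar v)^2/2}\,W_\infty(2\theta)}{m(2\theta)-|m(\beta)|^2}.
$$
In case (b), $1/s=1+(\kappa u+\overline{\kappa v})/n+O(n^{-2})$, so that
$$
V_n(u,v)=\frac{1}{n\,m(\beta_u)\overline{m(\beta_v)}}\sum_{k<n}s^{-k}W_k(w)\longrightarrow\frac{W_\infty(2\theta)}{m(2\theta)}\int_0^1\eee^{(\kappa u+\overline{\kappa v})t}\,\dd t.
$$
In case (c), $1/s=1+\eps(u+\bar v)+O(\eps^2)$, and hence $|1/s|\le1-c\eps$ for some $c>0$. Taking $v=u$ shows that $m(2\Re\beta_u)<|m(\beta_u)|^2$, so $\beta_u\in\sE$. Moreover,
$$
V_n(u,v)=\frac{\eps}{m(\beta_u)\overline{m(\beta_v)}}\sum_{k\ge0}s^{-k}W_k(w)\longrightarrow\frac{W_\infty(2\theta)}{m(2\theta)}\int_0^\infty\eee^{(u+\bar v)t}\,\dd t.
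$$
This proves (i) and the tightness assumption.

\smallskip\noindent
\textit{Step 2: Conditions {\rm(ii)} and {\rm(iii)}.} Since $h(2\theta)>0$, there is $q\in(1,\frac32)$ with $m(2q\theta)<m(2\theta)^q$. By hypothesis $|m(2\beta)|<m(2\theta)$. Hence there is $r<1$ such that, for $w'$ near $2\beta$ and $t$ near $\theta$,
$$
\E|Z_k(w')|\le C\big(r\,m(2\theta)\big)^k,\qquad
\E Z_k(3t)^{2q/3}\le m(2qt)^k\le\big(r\,m(2\theta)^{3/2}\big)^{2qk/3}.
$$
The first bound comes from~\eqref{eq:M2}. After increasing $r<1$ if necessary, $|c_k(u)|\,m(2\theta)^{k/2}$ is at most
$$
\text{(a)}\ \ \eee^{C\sqrt n}r^{n-k},\qquad\text{(b)}\ \ Cn^{-1/2},\qquad\text{(c)}\ \ C\eps^{1/2}\eee^{C\eps k}.
$$
In each case the sum in (ii) tends to $0$ in $L^1$. By subadditivity, the moment of order $2q/3<1$ of the sum in (iii) tends to $0$ as well. Proposition~\ref{prop:CLT} completes the proof.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:critical}\,(a)--(c)}\ 

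\smallskip\noindent
\textit{Step 1: The critical point.} Fix $R>0$. By convexity,
$$
\sup_{|w-1|\le R/\sqrt n}|Z_k(w)|\le Z_k^*:=Z_k(1-R/\sqrt n)+Z_k(1+R/\sqrt n).
$$
Every subsequence has a further subsequence along which (K1) holds a.s.\ for all rational $u$. Along it the functions in (a) are locally bounded. Vitali's theorem proves (a).

By~\eqref{eq:boundary} we have $1\le m(1\pm R/\sqrt n)^k\le C$ for $k\le n$. Thus $\E Z_k^*\le C$ for these $k$. Apply Doob's maximal inequality to the non-negative martingales $W_k(1\pm R/\sqrt n)$, conditionally on $\cF_{\lceil\delta n\rceil}$. Together with (a), it shows that for every $\delta\in(0,1)$,
\begin{equation}\label{eq:max}
\sqrt n\max_{\delta n\le k\le n}Z_k^*\quad\text{is tight.}
\end{equation}

\smallskip\noindent
\textit{Step 2: Conditions {\rm(ii)} and {\rm(iii)}.} We apply Proposition~\ref{prop:CLT} with, for $k<n$,
\begin{align*}
\text{(b)}\quad&\delta_n=n^{-1/2},&c_k(u)&=n^{1/4}m(\beta_u)^{n-1-k};\\
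\text{(c)}\quad&\delta_n=n^{-1},&c_k(u)&=n^{-1/4}m(\beta_u)^{-k-1}.
\end{align*}
The deterministic term in~\eqref{eq:decomp} is again negligible. In case (b), $|c_k|\le Cn^{1/4}r^{n-k}$ with $r<1$. In case (c), $|c_k|\le Cn^{-1/4}$.

Since $m(\frac12)>1$, we have $\gamma\ne0$. The walk is non-lattice, so $|m(2\beta)|<1$ and $2\beta\in\sG_+$. By~\eqref{eq:M3}, for $w'$ near $2\beta$ and $t$ near $\frac32$,
$$
\E|Z_k(w')|^{3/4}\le C(k+1)^{-11/10},\qquad\E Z_k(t)^{3/5}\le C(k+1)^{-13/10}.
$$
The moment of order $\frac34$ of the sum in (ii) is therefore $O(n^{3/8-11/10})$ in case (b) and $O(n^{-3/8})$ in case (c). The moment of order $\frac35$ of the sum in (iii) is $O(n^{9/20-13/10})$ and $O(n^{-9/20})$, respectively.

\smallskip\noindent
\textit{Step 3: Covariances in case {\rm(b)}.} With $w=1+(u+\bar v)/\sqrt n$,
$$
V_n(u,v)=\sum_{j=0}^{n-1}\big(m(\beta_u)\overline{m(\beta_v)}\big)^j\sqrt n\,Z_{n-1-j}(w).
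$$
By (a), the $j$-th term converges in probability to $|m(\beta)|^{2j}\cD\int\eee^{(u+\bar v)t}\rho(\dd t)$. By~\eqref{eq:max}, the terms with $J\le j<n/2$ add up to at most $r^{2J}$ times a tight sequence. The terms with $j\ge n/2$ are exponentially small in $L^1$, because $\E Z_k^*\le C$. These bounds are uniform in $u,v\in U$. This proves (i) and the tightness assumption, and hence (b).

\smallskip\noindent
\textit{Step 4: Covariances in case {\rm(c)}.} Now $w=1+(u+\bar v)/n$ and
$$
V_n(u,v)=n^{-1/2}\sum_{k<n}\big(\eee^{(\kappa u+\overline{\kappa v})k/n}+o(1)\big)Z_k(w),
$$
with a uniform deterministic error. It suffices to show that
\begin{equation}\label{eq:avg}
n^{-1/2}\sum_{k=1}^{n-1}\ \sup_{u,v\in U}\big|Z_k(w)-\cD k^{-1/2}\big|\toP0,
\end{equation}
for then $V_n(u,v)\to\cD\int_0^1\eee^{(\kappa u+\overline{\kappa v})t}t^{-1/2}\dd t$ uniformly, in probability.

Consider first $\delta n\le k<n$. By (a), the variables $\sup_{u,v}|\sqrt k\,Z_k(w)-\cD|$ tend to $0$ in probability, uniformly in $k$. By~\eqref{eq:max} their maximum is tight. After truncation at a high level, bounded convergence shows that their average tends to $0$ in probability.

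It remains to bound the terms with $k<\delta n$. Markov's inequality for $Z_k(1)+Z_k(-1)$ and the Borel--Cantelli lemma give $\max_{z\in\pi_k}|z|=O(k)$ a.s. Hence $|Z_k(w)|\le KZ_k(1)$ for all $k\le n$ and $u,v\in U$, with one finite random variable $K$. Let $\Omega_a$ be the event that no particle ever lies above $a$. Since $Z_k(1)$ is a martingale with mean $1$, we have $\P[\Omega_a]\ge1-\eee^{-a}$. The many-to-one formula gives
$$
\E[Z_k(1);\Omega_a]\le\P\Big[\max_{i\le k}S_i\le a\Big]\le C_ak^{-1/2}.
$$
Here $S$ is the centered random walk with step law $\E\sum_{z\in\zeta}\eee^z\delta_z$, and the last inequality is the ballot estimate for centered walks of finite variance~\cite{Koz}. Thus $n^{-1/2}\sum_{1\le k<\delta n}Z_k(1)$ has expectation at most $2C_a\sqrt\delta$ on $\Omega_a$. Letting $\delta\to0$ and then $a\to\infty$ proves~\eqref{eq:avg}, and hence (c).\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:critical}\,(d)}
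Put $R_n(\beta)=n^{3\beta/2}Z_n(\beta)$. By~\eqref{eq:M3}, every point of $\sG_+$ has a neighborhood on which $\E|R_n|^q$ is bounded, uniformly in $n$, for some $q>0$. As $|R_n|^q$ is subharmonic, its supremum over a smaller neighborhood has bounded expectation. So $R_n$ is tight as a sequence of analytic functions on $\sG_+$, and it remains to identify the subsequential limits.

Let $1<t<\theta$. The points $x=z+\frac32\log n$ with $|x|>L$ contribute to $R_n(\theta)$ at most
\begin{equation}\label{eq:tails}
\eee^{-(\theta-t)L}R_n(t)+\eee^{-L}R_n(\theta+1).
\end{equation}
Together with (K3), this shows that $R_n(\beta)\to\sum_{x\in\cE}\eee^{\beta x}$ on $\{\theta>1\}$ in the sense of finite-dimensional distributions. An analytic function on a domain is determined by its restriction to an open subset. So on the component containing this half-plane all subsequential limits have the same law, which is the one described in (d).

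On any other component we have $\theta>\frac12$ and $|m(\beta)|<1$. For fixed $l$,
$$
R_n(\beta)-n^{3\beta/2}m(\beta)^lZ_{n-l}(\beta)=\sum_{z\in\pi_{n-l}}\eee^{\beta(z+\frac32\log n)}\big(Z_l^{(z)}(\beta)-m(\beta)^l\big),
$$
with independent copies $Z_l^{(z)}$ of $Z_l$. The summands are conditionally independent and centered. By~\eqref{eq:tails} at $2\theta$, the points with $|z+\frac32\log n|>L$ contribute a small conditional variance. So by (K3) the right-hand side converges, in finite-dimensional distributions, to $\sum_{x\in\cE}\eee^{\beta x}(Z^{(x)}_l(\beta)-m(\beta)^l)$. By~\eqref{eq:M3}, the subtracted term on the left tends to $0$ in probability as first $n\to\infty$ and then $l\to\infty$. Every subsequential limit of $R_n$ is therefore the limit in law of these series as $l\to\infty$.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:critical}\,(e)}
Here $\kappa=-m'(\beta)/m(\beta)$. Choose $c'>c$ with $2c'|\kappa|<\theta$. Then choose $q\in(1,1/\theta)$ so close to $1/\theta$ that
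$$
p:=\tfrac32q\theta-1>qc'|\kappa|.
$$
For $|\beta'-\beta|\le c'n^{-1}\log n$ and $k<n$ we have $|m(\beta')|^{-k-1}\le Cn^{c'|\kappa|k/n}$. The von Bahr--Esseen inequality~\cite{BE} bounds the $q$-th moment of a martingale by a constant times the sum of the $q$-th moments of its increments. With~\eqref{eq:M4} it gives, for $1\le l<n$,
$$
\E|W_n(\beta')-W_l(\beta')|^q\le C\sum_{k=l}^{n-1}k^{-1-p}\,n^{qc'|\kappa|k/n}\le Cl^{-p}+C\Big(\frac n{\log n}\Big)^{-p}n^{qc'|\kappa|}.
$$
In the last step we split the sum at $k=n/\log n$. The final term tends to $0$.

Taking $\beta'=\beta$ shows that $W_n(\beta)$ is bounded in $L^q$. It therefore converges a.s.\ and in $L^1$, and the limit is non-zero by Lemma~\ref{lem:small}. By subharmonicity, the displayed bound persists, with a larger constant, when the supremum over $|\beta'-\beta|\le cn^{-1}\log n$ is taken inside the expectation. Since $W_l$ is continuous at $\beta$, the claim follows on letting $n\to\infty$ and then $l\to\infty$.\hfill$\Box$

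\section{Proofs of the global results}

\subsection{Proof of Theorem~\ref{thm:global}}
For $\beta\in\sE$, the martingale $W_n(\beta)$ converges to a limit that is non-zero by Lemma~\ref{lem:small}. This gives the first assertion on $\sE$.

Let $\beta\notin\sE$, and let $q$ attain the minimum in~\eqref{eq:g}, so that $m(q\theta)=\eee^{qg(\theta)}$. If $\theta\in(\theta_-,\theta_+)$, then $|m(\beta)|\le\eee^{g(\theta)}$ and we use~\eqref{eq:M2}. Otherwise $q\le1$, and $\E|Z_n(\beta)|^q\le\E Z_n(q\theta)$. In both cases
$$\E|Z_n(\beta)|^q\le C(n+1)^2\eee^{nqg(\theta)}.$$
The Borel--Cantelli lemma gives $\limsup\frac1n\log|Z_n(\beta)|\le g(\theta)$ a.s. For the lower bound, apply Lemma~\ref{lem:small} to $Z_{n+1}(\beta)=\sum_{z\in\pi_n}\eee^{\beta z}(Y_z(\beta)+m(\beta))$ and use L\'evy's conditional Borel--Cantelli lemma.

By Fubini's theorem, a.s.\ the subharmonic functions $\frac1n\log|Z_n|$ converge to $\Psi$ almost everywhere. They are a.s.\ bounded above on compact sets, uniformly in $n$, because $|Z_n(\beta)|\le Z_n(R)+Z_n(-R)$ for $|\beta|\le R$. A locally upper bounded sequence of subharmonic functions either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$; see \cite[Thm.~4.1.9]{Hor}. Hence the convergence to $\Psi$ holds in $L^1_{\rm loc}$. Now apply $\frac1{2\pi}\Delta$, and recall that $\frac1{2\pi}\Delta\log|Z_n|$ is the counting measure of the zeros.\hfill$\Box$

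\subsection{Proof of Theorem~\ref{thm:natural}}
The idea of combining a zero--one law with a divergence estimate is borrowed from the theory of random Taylor series~\cite{Kah}. We may assume $\sE\ne\C$. If the assertion fails at some $b$, it fails at all nearby points. So it suffices to treat one fixed $b\in\sE$.

Let $r_0$ be the distance from $b$ to $\C\setminus\sE$. The function $m$ has no zeros on $\overline\sE$. Take any $r>r_0$ so close to $r_0$ that $m$ has no zeros on the disc $D=\{|\beta-b|<r\}$. Let $\cA$ be the vector space of germs at $b$ that extend analytically to $D$. We have to show that $p:=\P[W_\infty\in\cA]=0$.

\smallskip\noindent
\textit{Step 1: A zero--one law.} Suppose that $0<p<1$. In~\eqref{eq:branch}, generate each $W_\infty^{(z)}$ by taking two independent copies of $W_\infty$ and choosing one with a fair coin. The difference of the two copies lies outside $\cA$ with probability at least $2p(1-p)$. Multiplication by $m(\beta)^{-n}\eee^{\beta z}$ preserves both $\cA$ and its complement.

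Condition on $\cF_n$ and on the pairs. The class of $W_\infty$ modulo $\cA$ then has the form $v+\sum_z\pm v_z$ with independent fair signs. The number $N$ of non-zero $v_z$ tends to infinity in probability. Apply a real linear functional that vanishes on none of these $N$ vectors. By the Littlewood--Offord bound of Erd\H os~\cite{Erd}, the class is zero with conditional probability at most $C/\sqrt N$. Letting $n\to\infty$ gives $p=0$, a contradiction.

\smallskip\noindent
\textit{Step 2: The case $p=1$ is impossible.} Let $b^*\in D\cap\partial\sE$. The function $\chi(\beta)=g(\theta)-\log|m(\beta)|$ is continuous and subharmonic on $D$, and negative on $\sE$. We have $\chi(b^*)=0$; on the lines $\theta=\theta_\pm$ this uses $|m(\beta)|\le m(\theta)=\eee^{g(\theta)}$. By the maximum principle, $\chi>0$ on a non-empty open subset of $D$.

Suppose that $p=1$. The continuation of $W_\infty$ is not deterministic, so by the identity theorem $W_\infty(\beta)$ is non-degenerate at some $\beta\in D$ with $\chi(\beta)>0$. Identity~\eqref{eq:branch} continues to this point. Lemma~\ref{lem:small} then shows that $|W_\infty(\beta)|\ge\eee^{n\chi(\beta)/2}$ with probability tending to $1$ as $n\to\infty$. This is impossible for a finite random variable.\hfill$\Box$

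\section{Proof of the random tree results}\label{sec:prooftrees}

Let each particle split at rate $1$, with the displacements of the BST or the RRT. If $T_n$ is the first time at which there are $n$ particles, then $P_n(\eee^\beta)=Z_{T_n}(\beta)$ and $T_n/\log n\to1$ a.s.; see \cite{CKMR,GK}. We have $m(\beta)=\exp(2\eee^\beta-1)$ for the BST and $m(\beta)=\exp(\eee^\beta)$ for the RRT.

A split at $z$ changes $Z_t(\theta)$ by at most $C\eee^{\theta z}$. Hence the generator applied to $Z_t(\theta)^3$ is at most $CZ_t(\theta)^3$, and Gronwall's lemma yields Assumption~B at integer times. For $x=\eee^\beta$, formula~\eqref{eq:g} gives $g(\theta)=\psi(|x|)$. Also $\log|m(\beta)|=\ell(x)$, and $\beta\in\sE$ if and only if $x\in\Lambda$. Thus $\Phi(x)=\Psi(\beta)$. Comparing the events of no split and of exactly one split in $[0,1]$ shows that $\sigma(\beta)>0$, except for $x=\frac12$ in the BST. In that case $P_n(x)=1$ and $\Phi(x)=0$.

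\smallskip\noindent
\textit{Step 1: The set $\Lambda$ and the upper bound.} For $x\in\Lambda$ the continuous-time martingale $W_t(\beta)$ converges a.s.\ to $W_\infty(\beta)\ne0$. Therefore $\log|P_n(x)|/\log n\to\ell(x)$ a.s.

For $x\notin\Lambda$ let $q$ attain the minimum in~\eqref{eq:g}. Doob's inequality, applied conditionally on $\cF_k$ as in~\eqref{eq:M1}, gives
$$
\E\sup_{k\le t\le k+1}\big|m(\beta)^{k-t}Z_t(\beta)-Z_k(\beta)\big|^q\le C\eee^{kqg(\theta)}.
$$
So the a.s.\ upper bound of Theorem~\ref{thm:global} extends from integer to real times. Hence $\limsup\log|P_n(x)|/\log n\le\psi(|x|)$ a.s.

\smallskip\noindent
\textit{Step 2: The lower bound outside $\Lambda$.} Let $x\notin\Lambda$, $x\ne0$, $\eps>0$ and $k=\lceil n/2\rceil$. The proof of Lemma~\ref{lem:count} applies to real times. It provides $a\in\R$ and $b>0$ with $a+b/2>\psi(|x|)-\eps$ and the following property. A.s.\ for large $n$, we can select $M=\lceil n^b\rceil$ of the $k$ particles alive at time $T_k$ with $|x|^z\ge n^a$.

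The next $n-k$ splits are allocated to the $k$ subtrees by a P\'olya urn. Their numbers are therefore uniformly distributed over the weak compositions of $n-k$ into $k$ parts. One given part equals $3$ with probability tending to $1/16$, and two given parts both equal $3$ with probability tending to $1/256$. By Chebyshev's inequality, with probability tending to $1$ at least $M/32$ of the selected subtrees receive exactly three splits.

Given all the numbers of splits, the subtrees are independent. A subtree with root at $z$ and three splits contributes $x^z$ times a copy of $P_4(x)$. For the BST, $P_4(x)$ takes the values $4x^2$ and $x+x^2+2x^3$. For the RRT, its values include $1+3x$ and $1+2x+x^2$. It is thus non-degenerate unless $x\in\{0,\frac12,1\}$, and the points $\frac12$ and $1$ belong to $\Lambda$. Apply Lemma~\ref{lem:KR} with $t=t_0n^a$, for a small $t_0>0$, and $R=n^{b/2-c}$, where $c=\min(b/2,\eps)$. It gives
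$$\P\big[|P_n(x)|\le n^{\psi(|x|)-2\eps}\big]\to0.$$

\smallskip\noindent
\textit{Step 3: The zeros.} By Steps 1 and 2 and Fubini's theorem, every subsequence has a further subsequence along which, a.s., $\log|P_n|/\log n\to\Phi$ almost everywhere. For $|x|\le R$ we have $|P_n(x)|\le P_n(R)$, and $\log P_n(R)/\log n$ is a.s.\ bounded above by Step~1. As in the proof of Theorem~\ref{thm:global}, the convergence holds in $L^1_{\rm loc}(\C)$, and the zero counting measures converge along the subsequence. This proves convergence in probability.

The description of the limit follows from $\Delta|x|^2=4$ and $\Delta\log|x|=2\pi\delta_0$, because $\psi$ is continuously differentiable on $(0,\infty)$ and $\ell$ is harmonic. This completes the proof of Theorem~\ref{thm:trees}.\hfill$\Box$

\end{document}
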